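\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\hol}{\mathfrak{hol}(\nabla^{\mathrm{c}})}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}
\title[$\G_2$-manifolds with reduced characteristic holonomy]
{Cocalibrated $\G_2$-manifolds with reduced characteristic holonomy}
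\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C29; Secondary 53C10, 53C25}
\keywords{Cocalibrated $\G_2$-manifolds, connections with torsion, holonomy}

\begin{abstract}
We study cocalibrated $\G_2$-manifolds whose characteristic holonomy is one of the eight non-abelian proper subalgebras of $\g_2$, without assuming that the torsion is parallel. For exactly two of these algebras the torsion is automatically parallel, and the manifold is locally the Berger space or the quaternionic Heisenberg group. For a third algebra we obtain a full local classification in terms of Bochner-flat K\"ahler surfaces.
\end{abstract}
\maketitle

\section{Metric connections with skew-symmetric torsion}

Let $\T$ be a $3$-form on a connected Riemannian manifold and let
\[
\nabla_xy=\nabla^g_xy+\tfrac12\,\T(x,y)
\]
be the metric connection with torsion $\T$. We write $R(x,y,z,w)=g(R(x,y)z,w)$ for its curvature, $\cyc$ for the cyclic sum over $x,y,z$, and $\sigma(x,y,z,w)=\cyc\, g(\T(x,y),\T(z,w))$. The first Bianchi identity reads
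\begin{equation}\label{B1}
\cyc R(x,y,z,w)=\sigma(x,y,z,w)+\cyc(\nabla_x\T)(y,z,w).
\end{equation}
Both $\sigma$ and $\cyc(\nabla_x\T)(y,z,w)-(\nabla_w\T)(x,y,z)$ are $4$-forms. Hence there is a $4$-form $\Phi$ with
\begin{equation}\label{B2}
(\nabla_w\T)(x,y,z)=\cyc R(x,y,z,w)+\Phi(x,y,z,w).
\end{equation}
A reduction of the holonomy therefore restricts $\nabla\T$. Further restrictions come from the Ricci identity, valid for every tensor field $K$,
\begin{equation}\label{Ric}
\nabla^2_{x,y}K-\nabla^2_{y,x}K=R(x,y)\cdot K-\nabla_{\T(x,y)}K .
\end{equation}

A $\G_2$-structure $\varphi$ on $M^7$ is preserved by at most one connection of this kind, the characteristic connection $\nabla^{\mathrm c}$. The structure is \emph{cocalibrated}, $d*\varphi=0$, if and only if $\nabla^{\mathrm c}$ exists and its torsion lies in $\Lambda^3_1\oplus\Lambda^3_{27}$, that is, $\T\wedge\varphi=0$ (see \cite{FI}). Friedrich \cite{Fr} classified cocalibrated $\G_2$-manifolds with non-abelian holonomy algebra $\hol\neq\g_2$ under the assumption
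\[
\nabla^{\mathrm c}\T=0 .
\]
Eight algebras occur. Two of them, $\so_{ir}(3)$ and $\su_c(2)$, determine the geometry uniquely (\cite{Fr}, Theorems 8.1 and 9.1). Moroianu and Semmelmann \cite{MS} extended the local classification to all $\G_2$-connections with parallel skew-symmetric torsion, up to naturally reductive, torsion-free and nearly parallel structures. Nearly parallel structures with reduced holonomy are described in \cite{MSch}. In all these results, as in the irreducible case treated by Cleyton and Swann \cite{CS}, the torsion is parallel from the outset.

Here we drop this assumption. We prove that both uniqueness theorems remain true, even locally (Theorems \ref{Berger} and \ref{Heis}). In particular, a cocalibrated $\G_2$-manifold with irreducible holonomy algebra either has $\hol=\g_2$ or is locally the Berger space. By contrast, the characteristic torsion of an irreducible $\SO(3)$-structure in dimension five need not be parallel, see \cite{ABF}. For the algebra $\R^1\oplus\su_c(2)$ new spaces appear, and we determine all of them locally (Theorem \ref{Bochner}). Each of the six algebras different from $\so_{ir}(3)$ and $\su_c(2)$ is realized by a complete manifold with non-parallel torsion. Thus we know exactly when the assumption $\nabla^{\mathrm c}\T=0$ is redundant (Theorem \ref{Main}).

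Only one further proper subalgebra of $\g_2$ fixes no vector, namely $\su(2)\oplus\su_c(2)$. For it our classification is partial. It covers the manifolds whose parallel rank three distribution is integrable (Theorem \ref{Int}), a class containing those with parallel torsion, but there are others (Example \ref{nonint}).

From now on $\nabla=\nabla^{\mathrm c}$. In the proofs we pass to the universal covering, so that the holonomy group is connected. Scaling means multiplying $\varphi$ by a non-zero constant.

\section{The subalgebras of $\g_2$ and their torsion forms}\label{alg}

In the notation of \cite{Fr}, the non-abelian proper subalgebras of $\g_2$ are
\[
\su(3),\quad \un(2),\quad \su(2),\quad \so(3),\qquad
\so_{ir}(3),\quad \su_c(2),\quad \R^1\oplus\su_c(2),\quad \su(2)\oplus\su_c(2).
\]
The first four are contained in $\su(3)$. We need explicit models of the others.

\medskip\noindent
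{\bf The subalgebra $\so_{ir}(3)$.} There is a basis $v_3,\dots,v_{-3}$ of $\C^7$ whose only non-zero products are $g(v_k,v_{-k})=(-1)^k$, and on which the complexified algebra acts by
\[
\mathsf f v_k=v_{k-1},\qquad \mathsf h v_k=kv_k,\qquad \mathsf e v_k=(3-k)(4+k)v_{k+1}.
\]
Write $\bar k=-k$ and $\T_{ijk}=\T(v_i,v_j,v_k)$. The sum of the indices is the weight of a component. The space $\Lambda^3=S^{12}\oplus S^8\oplus S^6\oplus S^4\oplus S^0$ is a sum of spaces of binary forms, and $\Lambda^3_7=S^6$. The expression $\T_{31\bar1}-\T_{32\bar2}-2\T_{210}$ has weight $3$ and is annihilated by $\mathsf e$. Hence the torsion of a cocalibrated structure satisfies
\begin{equation}\label{theta}
\T_{31\bar1}-\T_{32\bar2}-2\,\T_{210}=0 .
\end{equation}

\medskip\noindent
{\bf The subalgebra $\su(2)\oplus\su_c(2)$.} Here $\R^7=H\oplus V$ with $\dim V=3$. The letters $X,Y,Z,W$ denote vectors in $H$, and $u,v$ vectors in $V$. Let $e_1,e_2,e_3$ be an oriented orthonormal basis of $V$ with dual basis $\eta_k$; the triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. We identify vectors with $1$-forms, and $2$-forms with endomorphisms by $\beta(X,Y)=g(\beta X,Y)$. Then
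\begin{equation}\label{phi}
\varphi=\eta_{123}-\sum\eta_k\wedge\omega_k ,
\end{equation}
where the $\omega_k\in\Lambda^2_+H$ correspond to complex structures $J_k$ with $J_uJ_v=-\la u,v\ra+J_{u\times v}$. In this way $V=\Lambda^2_+H$. An element $u\in V=\su_c(2)$ acts by $u\times$ on $V$ and by $\frac12J_u$ on $H$, and $\su(2)=\Lambda^2_-H$. Any $3$-form can be written as
\[
\T=a+\sum\eta_k\wedge A_k+\sum B_k\wedge\eta_i\wedge\eta_j+f\,\eta_{123},\qquad A_u=J_{Su}+N_u ,
\]
with $a\in\Lambda^3H$, $S\in\mathrm{End}(V)$, $N_u\in\Lambda^2_-H$ and $B_u\in H$. If $bX=\sum B_k(X)e_k$, then
\[
\T(X,Y)=a(X,Y)+A(X,Y),\quad \T(X,u)=-A_uX+bX\times u,\quad \T(u,v)=B_{u\times v}+f\,u\times v .
\]
The equation $\T\wedge\varphi=0$ is equivalent to
\begin{equation}\label{cocal}
S=S^{\top},\qquad a=\sum B_k\wedge\omega_k .
\end{equation}
We use the Hodge isomorphism $\sharp:\Lambda^3H\to H$ with the sign given by $\sharp(X\wedge\beta)=(*\beta)X$. Then $X\hook\gamma=*(X\wedge\sharp\gamma)$, and we put
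\[
t:=\sharp a=\sum J_kB_k .
\]

\section{$\G_2$-manifolds with $\hol=\so_{ir}(3)$}

The notation introduced in this section is used only here. We regard components of tensors as functions on the complexified holonomy bundle, whose points are frames $(v_k)$ as above. A prime is the derivative along $\mathsf f$, so $\T_{ijk}'=\T_{i-1,j,k}+\T_{i,j-1,k}+\T_{i,j,k-1}$. If $K$ is a component of a tensor, $X_kK$ denotes the same component of its covariant derivative along $v_k$. The $X_k$ are derivations, and
\begin{equation}\label{comm}
X_k(K')=(X_kK)'-X_{k-1}K .
\end{equation}
Along the frames $\exp(z\mathsf f)v_k$ every component is a polynomial in $z$, and the prime is $d/dz$. A component $K$ of weight $w$ annihilated by $\mathsf e$ is a binary form of degree $2w$. On a dense open subset of $\{K\ne0\}\subset M^7$ its roots are smooth and have locally constant multiplicities, and we may assume that they are finite. There the product rule gives:
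\begin{equation}\label{root}
\text{at a root of $K$ of order $m$, every $X_kK$ vanishes to order at least $m-1$.}
\end{equation}
Suppose that $w>0$ and that all $X_kK$ vanish on this subset. Then $K$ is parallel on all of $M^7$ by continuity. Since the holonomy fixes no such binary form, $K=0$. We apply this successively to
\[
F=\T_{321},\qquad t=\T_{310},\qquad s=\T_{32\bar3},
\]
and so remove the parts of $\T$ in $S^{12}$, $S^8$ and $S^4$. Taking primes and using \eqref{theta}, we find
\[
\T_{320}=F',\quad \T_{32\bar1}=F''-t,\quad \T_{210}=\tfrac14(3t'-F'''),\quad \T_{32\bar2}=\tfrac14(3F'''-5t').
\]

Write the curvature as $R=A\,\mathsf f-B\,\mathsf h-\frac12C\,\mathsf e$ with $2$-forms $A,B,C$. Its only non-zero components are
\[
R_{ijk,1-k}=(-1)^{k-1}A_{ij},\quad R_{ijk,-k}=(-1)^{k-1}kB_{ij},\quad
R_{ijk,-1-k}=\tfrac{(-1)^k}2(3-k)(4+k)C_{ij}.
\]
Besides the terms with a lowered index, $A_{ij}'$ contains $B_{ij}$ and $B_{ij}'$ contains $C_{ij}$. We apply $X_3,X_2,X_1,X_0$ to \eqref{theta} and insert \eqref{B2}:
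\begin{gather*}
2\Phi_{3210}=-A_{32},\qquad \Phi_{321\bar1}=2B_{32}-A_{31},\qquad \Phi_{321\bar2}=B_{31}+5C_{32}-2A_{21},\\
\Phi_{320\bar2}-\Phi_{310\bar1}=6C_{31}+A_{3\bar1}-2A_{20}.
\end{gather*}
Define $\rho,b,D,E$ by
\[
A_{32}=\rho,\qquad B_{31}=b,\qquad A_{21}=3b-D,\qquad B_{21}=\tfrac32b'-D'+E .
\]
The four relations and the rules for primes then give, in turn,
\begin{gather*}
B_{32}=\tfrac16\rho',\quad A_{31}=\tfrac56\rho',\quad C_{32}=\tfrac16\rho''-b,\quad A_{30}=\tfrac56\rho''-4b+D,\quad C_{31}=C_{32}',\\
B_{30}=\tfrac12b'+D'-E-\tfrac16\rho''',\quad A_{20}=\tfrac32b'-E,\quad A_{3\bar1}=\rho'''-6b'+2E,\\
\Phi_{321\bar2}=\tfrac56\rho''-10b+2D,\quad \Phi_{320\bar1}=-\tfrac43\rho''+10b-2D,\\
\Phi_{310\bar1}=-\tfrac53\rho'''+\tfrac{25}2b'-D'-2E,\quad \Phi_{321\bar3}=\tfrac12\rho'''-\tfrac{15}2b'+3D'-2E .
\end{gather*}
Now \eqref{B2} yields the derivatives of $F$ and $t$,
\begin{equation}\label{table}
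\begin{gathered}
X_3F=X_2F=X_1F=0,\quad X_0F=\tfrac12\rho,\quad X_{\bar1}F=\tfrac12\rho',\quad X_{\bar2}F=D,\quad X_{\bar3}F=E,\\
X_3t=0,\quad X_2t=-\tfrac12\rho,\quad X_1t=-\tfrac56\rho',\quad X_0t=-A_{30},\\
X_{\bar1}t=6b'-2D'-E-\tfrac12\rho'''.
\end{gathered}
\end{equation}
For a component $K$ of weight $w$, the identity \eqref{Ric} takes the form
\begin{equation}\label{RicK}
X_iX_jK-X_jX_iK=-A_{ij}K'+wB_{ij}K+\tfrac12C_{ij}\,\mathsf eK-\sum_k(-1)^k\,\T_{ij\bar k}\,X_kK .
\end{equation}
Here $\mathsf eK$ is the derivative along $\mathsf e$; we have $\mathsf eF=0$ and $\mathsf et=10F'$.

\begin{lem}
$F=0$.
\end{lem}
\begin{proof}
We write out \eqref{RicK} for $K=F$ and $(i,j)=(3,2),(3,1),(2,1),(3,0)$, and then for $K=t$ and $(i,j)=(3,2)$:
\begin{align}
F\rho'&=F'\rho,\label{r1}\\
F(6b+D)&=\tfrac56\rho'F'+\tfrac12\rho t,\label{r2}\\
0&=F(9b'-6D'+7E)-F'(3b-D)-\tfrac18\rho(3t'-F'''),\label{r3}\\
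\tfrac12X_3\rho&=F'(4b-\tfrac56\rho'')+F(3b'+6D'-6E-\rho''')-\tfrac12\rho't,\notag\\
-\tfrac12X_3\rho&=F'(\tfrac53\rho''-9b+D)+F(6b'-2D'-E-\tfrac12\rho''')\notag\\
&\qquad-\tfrac{13}8\rho t'+\tfrac32\rho't-\tfrac56\rho'F''+\tfrac38\rho F'''.\notag
\end{align}
On $\{F\neq0\}$, equation \eqref{r1} gives $\rho=\kappa F$ with $\kappa$ independent of $z$. The sum of the last two equations becomes
\begin{equation}\label{r4}
0=F'(D-5b+\kappa t)+F\big(9b'+4D'-7E-\tfrac98\kappa F'''-\tfrac{13}8\kappa t'\big).
\end{equation}
By \eqref{r2}, $\kappa t=12b+2D-\frac53\kappa F'^2/F$. We insert this into $14\cdot\eqref{r3}+6\cdot\eqref{r4}$. The terms containing $b$ cancel, and we are left with
\[
56EF-90D'F+32DF'=5\kappa\Big(7\frac{F'^3}{F}-10F'F''+FF'''\Big).
\]
Let $F=cz^m+\cdots$ at a root. By \eqref{root} the left side is $O(z^{2m-2})$. On the right, the coefficient of $z^{2m-3}$ is $5\kappa c^2m(2+7m-2m^2)$. The quadratic factor has no integer zero, so $\kappa=0$.

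Now \eqref{r2}, \eqref{r3} and \eqref{r4} give $D=-6b$, $3Fb'=2F'b$ and $E=-\frac92b'$. If $b$ were not the zero polynomial, it would have order $2m/3$ at the root. Then $E$ would have order $2m/3-1<m-1$, against \eqref{root}. Hence all $X_kF$ vanish.
\end{proof}

\begin{lem}
$t=0$.
\end{lem}
\begin{proof}
By \eqref{table} we have $\rho=D=E=0$. So $t$ is a binary form of degree $8$ with
\[
X_3t=X_2t=X_1t=0,\qquad X_0t=4b,\qquad X_{\bar1}t=6b' .
\]
Equation \eqref{RicK} for $K=t$ and $(i,j)=(2,1)$ is $b't=bt'$. Thus $b=\kappa t$ on $\{t\ne0\}$, with a new function $\kappa$ independent of $z$. From \eqref{B1} and \eqref{B2} we get $\sigma_{3210}=0$. On the other hand, by definition,
\[
\sigma_{3210}=\T_{210}(\T_{32\bar2}-\T_{31\bar1})+t\,(\T_{21\bar1}-s)=-\tfrac98t'^2+t(\tfrac34t''-s).
\]
Consequently
\begin{equation}\label{s}
s=\tfrac34t''-\tfrac98\,t'^2/t ,
\end{equation}
and all roots of $t$ are multiple. By \eqref{B2}, $X_1s=-\Phi_{321\bar3}=\frac{15}2b'$ and $X_1(s')=X_1\T_{31\bar3}=0$. Then \eqref{comm} shows that
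\begin{equation}\label{Xs}
X_0s=\tfrac{15}2b''.
\end{equation}
It also shows that $X_0(t')=-2\kappa t'$ and $X_0(t'')=X_{\bar2}t-8\kappa t''$. We apply $X_0$ to \eqref{s} and compare with \eqref{Xs}:
\[
X_{\bar2}t=6\kappa\,(3t''-2t'^2/t).
\]
At a root $t=cz^m+\cdots$ the coefficient of $z^{m-2}$ is $6\kappa c\,m(m-3)$, and it vanishes by \eqref{root}. A form of degree $8$ cannot have only triple roots. Hence $\kappa=0$, and $X_kt=0$ for $k\geq-2$. Therefore $X_{\bar3}t$ is annihilated by $\mathsf e$ and is a binary form of degree $2$. By \eqref{root} it has at least $\sum(m-1)\geq4$ zeros, so it vanishes too.
\end{proof}

\begin{lem}
$s=0$.
\end{lem}
\begin{proof}
Now $b=0$, and all components of $\T$ of weight at least $3$ vanish. Taking primes gives $\T_{21\bar1}=0$ and $\T_{30\bar1}=-\T_{31\bar2}=s$, and then $\T_{30\bar2}=-\frac12s'$. By \eqref{B2} and \eqref{Xs}, which holds on all of $M^7$, we have $X_ks=0$ for $k\geq0$. Moreover \eqref{B2} gives $X_0\T_{30\bar2}=0$, so $X_{\bar1}s=0$ by \eqref{comm}. The summands of $S^6\otimes S^4$ have highest weights $5,4,3,2,1$. Thus all $X_ks$ vanish.
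\end{proof}

We have shown that $\T$ is pointwise proportional to $\varphi$. The formula $\T=\frac16(d\varphi,*\varphi)\varphi-*d\varphi$ of \cite{FI} gives $d\varphi=\mu*\varphi$, and $\mu$ is constant since $d\mu\wedge*\varphi=0$. Hence $\nabla\T=0$. In this situation $\nabla R=0$, and the pair $(\T,R)$ is, up to scaling, that of the Berger space (\cite{CS} and \cite{Fr}, Section 8).

\begin{thm}\label{Berger}
Let $M^7$ be any cocalibrated $\G_2$-manifold with $\hol=\so_{ir}(3)$. Then its characteristic torsion is parallel. Up to scaling, $M^7$ is locally isomorphic to the nearly parallel Berger space $\SO(5)/\SO_{ir}(3)$. The isomorphism is global if $M^7$ is complete and simply connected.
\end{thm}

\section{The characteristic connection for $\hol\subset\su(2)\oplus\su_c(2)$}

We return to the notation of Section \ref{alg}. The splitting $TM^7=H\oplus V$ is parallel, and $V$ is integrable if and only if $B=0$. The curvature is $R=r+\rho$, where $r$ takes values in $V=\su_c(2)$ and $\rho$ in $\Lambda^2_-H$. We define $G_{vu},L_{vu}\in H$ by
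\[
G_{vu}(X)=\la(\nabla_XS)u,v\ra,\qquad L_{vu}(X)=\la r(X,u),v\ra .
\]
An expression such as $\nabla_uB_v$ stands for $(\nabla_uB)_v$.

\begin{lem}
There are tensor fields $P_u\in\Lambda^2_-H$, $Q_u\in\Lambda^2H$, $q_u\in H$, linear in $u$, and $p\in H$, such that
\begin{align}
\nabla_uS&=0, & \nabla_uN_v&=P_{u\times v},\qquad \nabla_XB_v=Q_vX,\label{a}\\
\nabla_uB_v&=-L_{vu}+\la u,v\ra p, & \textstyle\sum\nabla_{e_k}B_k&=\textstyle\sum A_kB_k,\label{c}\\
\nabla_XA_u&=R(X,u)|_H-*(X\wedge q_u), & L_{vu}&=2G_{vu}-J_vq_u,\label{d}\\
r_k|_H&=\sigma_k+2Q_k+P_k, & R(e_i,e_j)|_H&=\sigma_k+Q_k+2P_k,\label{e}
\end{align}
where $\sigma_k:=\sigma(\cdot,\cdot,e_i,e_j)|_H=*(B_k\wedge t)+fA_k-[A_i,A_j]-B_i\wedge B_j$.
\end{lem}
\begin{proof}
We use $R(\cdot,\cdot,X,u)=0$ throughout. By \eqref{B2}, $\nabla_uA_u=0$ and $g(\nabla_XB_v,X)=0$. The tensor $\la(\nabla_uS)v,v'\ra$ is skew in $u,v$ and symmetric in $v,v'$, so it vanishes. This proves \eqref{a}. The first part of \eqref{c} is \eqref{B2} for $(X,e_i,e_j,u)$, and the second is \eqref{B1} for $(e_1,e_2,e_3,X)$. Consider the horizontal $3$-form
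\[
\gamma_u(X,Y,Z)=\cyc_{X,Y,Z}R(u,X,Y,Z)+\Phi(u,X,Y,Z),
\]
and put $q_u=-\sharp\gamma_u$. Then \eqref{B2} for $(u,Y,Z,X)$ is the first part of \eqref{d}. The second is its self-dual part. Finally, \eqref{e} is \eqref{B1} for $(X,Y,e_i,e_j)$ and $(e_i,e_j,X,Y)$, and $\sigma_k$ is computed from the formulas for $\T$ in Section \ref{alg}.
\end{proof}

\section{$\G_2$-manifolds with integrable distribution $V$}\label{integrable}

Let $\Sigma$ be an oriented Riemannian $4$-manifold. Its Levi-Civita connection $\nabla^\Sigma$ has curvature $\Omega\times$ on $\Lambda^2_+$, where $\Omega$ is a $\Lambda^2_+$-valued $2$-form. The self-dual Weyl tensor $W^+$ vanishes if and only if $\Omega_k^+=-\frac1{12}\mathrm{Scal}\cdot\omega_k$. Assume that $W^+=0$. We define two kinds of bundles $\pi:M^7\to\Sigma$, each with a $1$-form $\eta$ with values in $\pi^*\Lambda^2_+$.

\medskip\noindent
{\bf Type I.} Let $\delta\neq0$ be a constant. Let $E\to\Sigma$ be an oriented Euclidean bundle of rank three with a metric connection whose curvature $\Omega^E$ is anti-self-dual. The manifold $M^7$ consists of all orientation preserving isometries $E_x\to(\Lambda^2_+)_x$. On $M^7$ the two bundles are identified, and $\eta$ is defined by $\nabla^E=\nabla^\Sigma+\delta\,\eta\times$. Put $s=\mathrm{Scal}/(12\delta)$ and $A=(\Omega^E-\Omega)/\delta$.

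\medskip\noindent
{\bf Type II.} Let $\mathrm{Scal}=0$ and $\delta=0$. Let $\tau$ be a $\Lambda^2_+$-valued $1$-form on $\Sigma$ such that $(d^\Sigma\tau)_k^+=s\,\omega_k$ for a function $s$. The manifold $M^7$ is the total space of $\Lambda^2_+$, with tautological section $y$. Put $\eta=\nabla^\Sigma y+\tau$ and $A=\Omega\times y+d^\Sigma\tau$.

\medskip
For trivial $E$, type I is the frame bundle of $\Lambda^2_+$, whose cocalibrated structures were studied by Albuquerque \cite{Alb}. For cocalibrated structures on $\Lambda^2_\pm$ itself compare also \cite{CM}. In both types $A$ is a horizontal form and, with $(\eta\times\eta)(u,v)=2\eta(u)\times\eta(v)$,
\begin{equation}\label{str}
d^\Sigma\eta+\tfrac\delta2\,\eta\times\eta=A,\qquad A_k^+=s\,\omega_k .
\end{equation}
Let $H=\ker\eta=\pi^*T\Sigma$, identify the vertical bundle $V$ with $\pi^*\Lambda^2_+$ by $\eta$, and define $\varphi$ by \eqref{phi}. The connection
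\begin{equation}\label{conn}
\nabla=\nabla^\Sigma+A_\eta\ \text{ on }H,\qquad \nabla=\nabla^\Sigma+2s\,\eta\times\ \text{ on }V
\end{equation}
preserves $\varphi$. By \eqref{str} its torsion is the $3$-form
\[
\T=\sum\eta_k\wedge A_k+(4s-\delta)\,\eta_{123},
\]
which satisfies \eqref{cocal}. So $\varphi$ is cocalibrated and $\nabla$ is its characteristic connection. We also note that
\begin{equation}\label{rVV}
r(e_i,e_j)=2s(2s-\delta)\,e_k .
\end{equation}

\begin{thm}\label{Int}
The spaces of type I and II are cocalibrated, and $\hol\subset\su(2)\oplus\su_c(2)$. Conversely, a cocalibrated $\G_2$-manifold with $\su_c(2)\subset\hol\subset\su(2)\oplus\su_c(2)$ and integrable $V$ is locally isomorphic to one of them.
\end{thm}
\begin{proof}
It remains to prove the converse. Since $B=0$, equations \eqref{c} and \eqref{d} give
\[
2G_{vu}-J_vq_u=\la u,v\ra p .
\]
Thus $J_iq_j=J_jq_i$, that is, $q_j=-J_kq_i$. Three applications give $q_1=-q_1$, so $q=0$. The trace-free part of $S$ is therefore parallel. It vanishes because $\su_c(2)\subset\hol$. So $S=s\cdot\mathrm{Id}$, and $s$ is constant along $V$ by \eqref{a}.

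We have $\nabla_uX=[u,X]_H+A_uX$ with $A_u$ skew, and $a=0$. Hence the metric of $H$ descends to a local leaf space $\Sigma$, and $\nabla$ is given by \eqref{conn}. The $V$-part of the torsion is then \eqref{str}, with the function $\delta=4s-f$. We differentiate this equation:
\begin{equation}\label{dstr}
(\Omega+\delta A)\times\eta+\tfrac12\,d\delta\wedge\eta\times\eta=d^\Sigma A .
\end{equation}
Since $V$ is integrable, only the second term has components with two or more vertical arguments. So $\delta$ is constant. Inserting a vertical vector $u$ shows that $(\Omega+\delta A)\times u$ is the derivative of $A$ along the fibre in the direction $u$, which is anti-self-dual. Consequently $\Omega_k^+=-\delta s\,\omega_k$. This means that $W^+=0$ and $\mathrm{Scal}=12\delta s$.

Let $\delta\ne0$. The connection $\nabla^\Sigma+\delta\eta\times$ on $\pi^*\Lambda^2_+$ has the horizontal anti-self-dual curvature $\Omega+\delta A$. Locally it is therefore pulled back from a bundle $E$ as in type I. The isomorphism $\pi^*E=\pi^*\Lambda^2_+$ is a map over $\Sigma$ into the space of type I. It preserves $\eta$, hence it is a local isomorphism.

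Let $\delta=0$. Then $\eta$ is closed along the fibres. So there is a local section $y$ of $\pi^*\Lambda^2_+$ for which $\tau=\eta-\nabla^\Sigma y$ is horizontal. Since $d^\Sigma\tau$ is horizontal too, $\tau$ descends to $\Sigma$. Then $y$ is a local isomorphism to a space of type II.
\end{proof}

If $\su_c(2)\subset\hol$ and $N\neq0$, the torsion is not parallel, because $V\otimes\Lambda^2_-H$ contains no non-zero $\su_c(2)$-invariant element.

\begin{exa}\label{exso4}
Take type I over the round $S^4$, with $E$ trivial and $2s\neq\delta$. Here $N=0$. By \eqref{rVV} the vertical curvature spans $\su_c(2)$, while $\rho|_H$ is the curvature of $\Lambda^2_-S^4$ and spans $\su(2)$. After a small conformal change to a non-Einstein metric the curvature still spans $\su(2)\oplus\su_c(2)$, but $N=-\Omega^-/\delta\ne0$. We obtain compact manifolds with this holonomy algebra and non-parallel torsion.
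\end{exa}

\begin{exa}\label{nonint}
Give $\R^4$ the complete metric $d\ell^2+h^2\sum\vartheta_k^2$, where $h=\tanh(\ell/2)$. The $\vartheta_k$ are dual to left invariant fields $K_k$ on $S^3$ with $[K_i,K_j]=K_k$. The forms $\omega_k=h^2\vartheta_i\wedge\vartheta_j-h\,d\ell\wedge\vartheta_k$ are smooth at the origin. On $\R^4\times\R^3$ let $H=T\R^4$, and let $V$ have the orthonormal frame $e_k=\partial_k+K_k$. Put $B_k=-K_k$, $a=\sum B_k\wedge\omega_k$ and
\[
\nabla_XY=\nabla^{\R^4}_XY+\tfrac12a(X,Y),\quad \nabla_{e_k}X=[e_k,X],\quad \nabla_Xe_k=bX\times e_k,\quad \nabla_ue_k=u\times e_k .
\]
The torsion is the $3$-form with these $a,B$ and with $A=0$, $f=2$. The connection preserves \eqref{phi}: the only condition is $\frac1{2h}-\frac{h'}h-\frac{3h}2=-h$, and it holds. By \eqref{e}, $r(e_i,e_j)=(1+h^2)e_k$, and the $\rho(e_i,e_j)=2h^4(\vartheta_i\wedge\vartheta_j)^-$ vanish at $\ell=0$ and span $\su(2)$ elsewhere. Thus $\varphi$ is cocalibrated and $\hol=\su(2)\oplus\su_c(2)$, but $V$ is not integrable.
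\end{exa}

\section{$\G_2$-manifolds with $\hol=\su_c(2)$ or $\R^1\oplus\su_c(2)$}

For these two algebras there is a parallel complex structure $I\in\Lambda^2_-H$, and $\rho=\rho_0\otimes I$. We prove that $N_u\in\R I$ and that $V$ is always integrable.

All tensors are extended complex linearly. Let $H'$ and $H''$ be the eigenbundles of $I$ for $i$ and $-i$. The form $I$ and all self-dual forms vanish on $H'$. With a local area form $\varepsilon$ of $H'$ we write
\[
A|_{H'}=N|_{H'}=n\,\varepsilon .
\]
We regard $n$ as a section of $V_\C\otimes\Lambda^2H'^*$. It vanishes if and only if all $N_u$ lie in $\R I$. By \eqref{d},
\begin{equation}\label{dn}
(\nabla_WA_v)|_{H'}=(W\wedge q_v)|_{H'},\qquad\text{in particular}\quad \nabla_Zn=0\ \text{ for }Z\in H'.
\end{equation}

Next we differentiate $t=\sharp a=\sum J_kB_k$ in two ways. For a horizontal direction, \eqref{B2} and \eqref{a} give
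\[
\sum J_kQ_k\equiv-\tfrac12\sum(*r_k|_H)J_k-(*\rho_0|_H)I\quad\bmod \mathrm{Id}.
\]
The components in $\Lambda^2_-$ and in $\Lambda^2_+\otimes\Lambda^2_-$ show that $\rho_0=0$ and $r=2Q$ on $H'$. Since $R(e_i,e_j)$ vanishes as a $2$-form on $H'$, \eqref{e} implies
\begin{equation}\label{onH}
r_k=-2P_k,\qquad Q_k=\sigma_k=-P_k\qquad\text{on }H'.
\end{equation}
For a vertical direction, \eqref{B2} gives $\nabla_ua=\cyc R(u,\cdot,\cdot,\cdot)-\gamma_u$. We apply $\sharp$ and compare with \eqref{c}. With $\varrho_u=\rho_0(u,\cdot)|_H$ the result is
\begin{equation}\label{m}
m_u:=2I\varrho_u=\sum J_kL_{ku}-2J_up+2q_u .
\end{equation}

Our arguments will produce parallel lines in $V_\C$ over open subsets. The following lemma relates this to the holonomy of $M^7$. Let $\mathcal D=H'\oplus V_\C$. For forms on $\mathcal D$ with values in a tensor bundle, let $d_{\mathcal D}$ be the alternation of $\nabla$ along $\mathcal D$.

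\begin{lem}\label{cont}
Let $\Psi\not\equiv0$ satisfy $(d_{\mathcal D}+d_{\mathcal D}^*)\Psi=\mathcal A\Psi$ for a smooth endomorphism $\mathcal A$. Then $V_\C$ has no parallel complex line subbundle over $\{\Psi\neq0\}$.
\end{lem}
\begin{proof}
The square of $d_{\mathcal D}+d_{\mathcal D}^*$ has the scalar symbol $\frac12|\xi_H|^2+|\xi_V|^2$. So, up to terms of order zero, this is a generalized Dirac operator for a suitable metric. By B\"ar's theorem \cite{Bar}, on a connected manifold the zero set of a non-trivial solution of such an equation has Hausdorff codimension at least two. Every loop based in $\{\Psi\ne0\}$ is therefore a $C^1$-limit of loops in this set. A parallel line would thus be invariant under the holonomy group of $M^7$. But $\su_c(2)$ is irreducible on $V_\C$.
\end{proof}

Unless stated otherwise, we now regard $B_v,t,p,q_v,m_v,L_{vu},G_{vu}$ as linear forms on $H'$ only, that is, as elements of $H''$. We use complex frames $e_+,e_0,e_-$ of $V_\C$ with
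\[
e_0\times e_\pm=\pm ie_\pm,\qquad e_+\times e_-=ie_0,\qquad \la e_+,e_-\ra=1 .
\]
Given such a frame, let $\zeta_1\in H''$ and $Z_1\in H'$ span the kernels of $J_+$, and put $\zeta_2=J_-\zeta_1$. Then
\[
J_0\zeta_1=i\zeta_1,\quad J_0\zeta_2=-i\zeta_2,\quad J_+\zeta_2=-2\zeta_1,\quad \zeta_1(Z_1)=0,\quad \zeta_2(Z_1)\ne0 .
\]
Coordinates are written as $\xi=[\xi]_1\zeta_1+[\xi]_2\zeta_2$.

\begin{prop}\label{n0}
$n=0$.
\end{prop}
\begin{proof}
We work on $\{n\neq0\}$. Let $X,Y,Z\in H'$ with $\varepsilon(X,Y)=1$, and put $\nu=P(X,Y)\in V_\C$. Then $\nabla_un=\nu\times u$ and
\[
\T(X,Y)=n+a(X,Y),\qquad a(X,Y)=t(X)Y-t(Y)X\in H'.
\]
By \eqref{dn} and \eqref{onH}, the Ricci identity for $n$ and $(X,Y)$ reads $0=-3\,\nu\times n$. So there is a complex function $\kappa$ with $\nu=\kappa n$, and
\begin{equation}\label{kappa}
\nabla_un=\kappa\,n\times u,\qquad r(X,Y)=-2\kappa n,\qquad \nabla_ZB_v=-\kappa\la n,v\ra\,\varepsilon(Z,\cdot).
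\end{equation}
We apply the Ricci identity to $n$ and $(Z,u)$. Here $\la\nabla_{A_uZ}n,v\ra=-\la n,u\ra q_v(Z)$ by \eqref{dn}, and $\rho(Z,u)\cdot n=-m_u(Z)n$. With $d\kappa$ restricted to $H'$, we obtain
\begin{equation}\label{E1}
\la n\times u,v\ra\,d\kappa=L_{n\times v,u}-\la n,v\ra m_u-\la n,u\ra(q_v+\kappa B_v)+\kappa\la u,v\ra B_n .
\end{equation}
We also apply it to $B$ and $(X,Y)$, and evaluate on $Z$. As $\dim H'=2$, the left side is $-(\nabla_ZQ)(X,Y)=d\kappa(Z)\,n$. Using \eqref{c} and \eqref{kappa} we obtain
\begin{equation}\label{E2}
\la n,v\ra(d\kappa+p+\kappa t)=L_{vn}+2\kappa B_{n\times v}-\kappa J_nB_v .
\end{equation}

We claim that $\kappa=0$ and that $q_v=0$ for $v\perp n$. Then the line $\C n$ is parallel over $\{n\ne0\}$, and $d_{\mathcal D}n=0$ on all of $M^7$. Lemma \ref{cont} gives $n=0$. By continuity it suffices to prove the claim on a dense open subset. So in each case distinction below, a quantity either has no zeros or vanishes identically on the open set considered.

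\smallskip\noindent
\emph{The case $\la n,n\ra\neq0$.} We rescale $\varepsilon$ and choose a complex orthonormal frame with $n=e_3$. Equation \eqref{E1} for $u=v=e_1$ and $u=v=e_2$ gives $L_{12}-L_{21}=2\kappa B_3$. Combining \eqref{E1} for $u=e_3$ with \eqref{E2} gives
\[
q_1=\kappa(B_1+J_3B_2),\qquad q_2=-J_3q_1 .
\]
By \eqref{d}, $L_{12}-L_{21}=J_2q_1-J_1q_2=0$. If $\kappa\ne0$, then $B_n=0$, and differentiating along $Z$ contradicts \eqref{kappa}. Thus $\kappa=0$ and $q_1=q_2=0$.

\smallskip\noindent
\emph{The case $\la n,n\ra=0$.} Take $e_+=n$. Equation \eqref{E1} for $(u,v)=(e_-,e_+),(e_+,e_0),(e_0,e_0)$ and equation \eqref{E2} for $v=e_+,e_0$ give
\[
q_+=L_{++}=0,\quad L_{+0}=-i\kappa B_+,\quad \kappa J_+B_+=0,\quad L_{0+}=\kappa(2iB_++J_+B_0).
\]
On $H'$ the $V_\C$-valued forms $(\sigma_k)$ and $(A_k)$ are multiples of $n$, and $([A_i,A_j])$ is a cross product with $n$. Pairing the formula for $\sigma_k$ with $n$ therefore gives $(t+iB_0)\wedge B_+=0$. Since $[t+iB_0]_2=[B_+]_1$, we see that
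\begin{equation}\label{Bplus}
[B_+]_2=0\quad\text{implies}\quad B_+=0 .
\end{equation}
In particular $\kappa B_+=0$. By \eqref{d},
\[
L_{0+}-L_{+0}=J_+q_0,\qquad L_{-+}-L_{+-}=J_+q_-,\qquad L_{-0}-L_{0-}=J_0q_--J_-q_0 .
\]
The remaining equations in \eqref{E1} and \eqref{E2} are
\begin{gather*}
d\kappa=-L_{+-}+iq_0+i\kappa B_0,\qquad d\kappa+p+\kappa t=L_{-+}+2i\kappa B_0-\kappa J_+B_-,\\
m_+=iL_{0+},\qquad m_0=iL_{00}+i\,d\kappa,\qquad m_-=iL_{0-}-q_--\kappa B_- .
\end{gather*}
We substitute \eqref{m}. The formulas for $L_{0+}$ and $m_+$, and the second coordinates of the two formulas for $d\kappa$, give
\begin{equation}\label{two}
[q_0]_2=\kappa[B_0]_2,\quad [L_{+-}]_2=2[p]_2,\quad 3[p]_2=-i\kappa[B_0]_2,\quad [d\kappa]_2=[p]_2+3i\kappa[B_0]_2 .
\end{equation}
Let $\mu,p_1,\lambda,x,b_0$ be the first coordinates of $d\kappa,p,L_{+-},q_0,B_0$, and let $\ell,y,b_1$ be the second coordinates of $L_{0-},q_-,B_-$. The two formulas for $d\kappa$, together with $[m_0]_1$ and $[m_-]_2$, give
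\begin{equation}\label{one}
\begin{aligned}
\mu&=-\lambda+ix+i\kappa b_0, &\qquad \mu+p_1&=\lambda-2y+i\kappa b_0+4\kappa b_1,\\
i\mu&=4x+2iy-2\ell-2ip_1, & 2i\ell&=3y-2p_1+\lambda+\kappa b_1 .
\end{aligned}
\end{equation}
Finally, if $B_+$ vanishes identically, differentiation along $e_-$ with \eqref{c} and \eqref{kappa} gives
\begin{equation}\label{five}
L_{+-}=p+i\kappa B_0 .
\end{equation}

Suppose that $\kappa\neq0$. Then $B_+=0$. By \eqref{two} and \eqref{five}, the elements $B_0,t,p,q_0,d\kappa,L_{+-},L_{-+}$ are multiples of $\zeta_1$. Differentiating $J_+B_0=0$ along $e_-$ gives $\ell=\kappa(\frac12b_0-ib_1)$. With \eqref{five}, the system \eqref{one} now has the unique solution
\[
x=\kappa(\tfrac12b_0-ib_1),\qquad y=-\kappa(\tfrac{3i}2b_0+2b_1),\qquad p_1=3y-\kappa b_1 .
\]
By \eqref{d} this means that
\begin{equation}\label{G}
G_{++}=G_{+0}=0,\qquad 4G_{+-}=\kappa(3J_+B_--iB_0),\qquad 2[G_{0-}]_2=\kappa(ib_1-b_0).
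\end{equation}
These formulas hold in every frame with $e_+\in\C n$, and this line is parallel along $H'$. The forms $G_{+v}$ vanish on $Z_1$. Their derivatives along $Z_1$ vanish by \eqref{kappa} and $d\kappa(Z_1)=0$. Moreover $a(Z_1,Z)\in\C Z_1$. Hence the Ricci identity for $S$ and $(Z_1,Z)$, evaluated on $e_+$, reduces to $\kappa\,e_+\times Se_+=0$.

Thus the real symmetric endomorphism $S$ has the null eigenvector $e_+$. If $S$ were not scalar, $\C e_+$ would be one of the two null lines in its double eigenspace. It would then be parallel along $V$ by \eqref{a}, contrary to $\kappa\ne0$. So $S$ is scalar and $G_{0-}=0$. Now \eqref{G} gives $2B_0+iJ_+B_-=0$. Differentiating along $Z$ yields $\kappa J_+\varepsilon(Z,\cdot)=0$ for all $Z\in H'$, a contradiction.

Therefore $\kappa=0$, and it remains to show that $q_0=0$. We have $[q_0]_2=[p]_2=0$ by \eqref{two}, while \eqref{one} gives
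\[
\lambda=ix,\qquad x=13ip_1 .
\]
If $B_+=0$, then $\lambda=p_1$ by \eqref{five}, so $x=0$. Otherwise $B_+(Z_1)\neq0$ by \eqref{Bplus}. We have $L_{++}=L_{0+}=m_+=0$ and $L_{-+}=p$. Hence $R(Z_1,e_+)=0$, and $B$ has zero derivative along $e_+$ and along $H'$. Since $A_+Z_1\in H'$, the Ricci identity for $B$ and $(Z_1,e_+)$ reduces to $B_+(Z_1)\nabla_{e_0}B=0$. Thus $L_{-0}=0$, so $\ell=x+iy$. The third equation of \eqref{one} gives $x=ip_1$, and again $x=0$. This proves the claim.
\end{proof}

\begin{prop}\label{B0}
$B=0$.
\end{prop}
\begin{proof}
Since $n=0$, \eqref{dn} shows that the real tensor $q$ vanishes, and $P,Q,\sigma_k$ vanish on $H'$. So $\nabla_ZB=0$ for $Z\in H'$, the tensor $\nabla_uB_v$ is symmetric in $u,v$, and
\begin{equation}\label{quad}
t\wedge B_{u\times v}=B_u\wedge B_v .
\end{equation}
The $A_k$ commute with $I$. In view of \eqref{c}, Lemma \ref{cont} applies to $B$, regarded as an $H''$-valued $1$-form on $\mathcal D$ that vanishes on $H'$. It suffices to find a parallel line in $V_\C$ over $\{B\neq0\}$.

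Suppose that $B:V_\C\to H''$ has rank two at a point. Its kernel is spanned by the vector with components $B_i\wedge B_j=t\wedge B_k$, which is therefore null. Call it $e_+$. Then \eqref{quad} gives $t=iB_0$, that is, $(J_0-i)B_0+J_+B_-=0$. The two summands lie in $\C\zeta_2$ and $\C\zeta_1$, so both vanish. Then $B_0,B_-\in\C\zeta_1$, a contradiction.

Hence $B=w\otimes\zeta_1$ on $\{B\ne0\}$, where $w\in V_\C$ and the null line $\C e_+$ is defined by $J_+\zeta_1=0$. By \eqref{quad}, $t=J_w\zeta_1\in\C\zeta_1$, which means that $\la w,e_+\ra=0$. We choose $e_-=\overline{e_+}$, so that $e_0$ is real. Define a $1$-form $\varpi$ by $\nabla\zeta_1\equiv\varpi\otimes\zeta_2$ modulo $\zeta_1$. The line $\C e_+$ is parallel exactly in the directions where $\varpi$ vanishes. Since $[\nabla B]_2=\varpi\otimes w$, we have
\[
\varpi|_{H'}=0,\qquad \varpi(u)=c\,\la u,w\ra
\]
for a function $c$. We show that $\varpi=0$ on a dense open subset.

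Let first $\la w,e_-\ra\neq0$. Then $w$ is not a multiple of a real vector. We have $Q(W,Z_1)=\varpi(W)\zeta_2(Z_1)\,w$, and $Q(\bar Z_1,Z_1)$ is purely imaginary. Hence $\varpi(\bar Z_1)=0$. Differentiating $B_+=0$ along $\bar Z_1$ gives $Q(\bar Z_1,Z)\perp e_+$ for $Z\in H'$. By conjugation $Q(\bar Z,Z_1)\perp e_-$, so $\varpi(\bar Z)=0$. Thus $\varpi$ vanishes on $H_\C\oplus\C e_+$. The bracket $[\bar Z_1,e_+]$ lies in this distribution, because $b\bar Z_1=0$. So $R(\bar Z_1,e_+)$ preserves $\C e_+$, that is, $L_{++}(\bar Z_1)=0$. Conjugating and using \eqref{c}, we get $0=[\nabla_{e_-}B_-]_2=c\la w,e_-\ra^2$. Hence $c=0$.

Let now $\la w,e_-\ra=0$ on an open set. Here we regard all tensors as defined on the whole of $H$ again. Then $B=e_0\otimes B_0$ with a real vector $B_0\neq0$. For $u\perp e_0$ the skew endomorphism $Q_uX=\la\nabla_Xe_0,u\ra B_0$ has rank at most one, so it vanishes. Thus $e_0$ is parallel along $H$ and along $e_\pm$. Suppose that $z=\nabla_{e_0}e_0\ne0$. By \eqref{c} and \eqref{d},
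\[
L_{++}=G_{++}=0,\qquad L_{0+}=2G_{0+}=-\la z,e_+\ra B_0\ne0 .
\]
The Ricci identity for $S$ and $(X,u)$, evaluated on $(e_+,e_+)$, reads
\[
G_{\nabla_ue_+,\,e_+}(X)=-\la S(r(X,u)\times e_+),e_+\ra .
\]
For $u=e_+$ it gives $\la Se_+,e_+\ra=0$. Differentiating this along $e_0$ gives $\la Se_0,e_+\ra=0$. But then the identity for $u=e_0$ gives $G_{0+}=0$, a contradiction. Hence $\varpi=0$.
\end{proof}

By Proposition \ref{B0} and Theorem \ref{Int}, $M^7$ is locally of type I or II. By Proposition \ref{n0} the $A_u$ commute with $I$. Then \eqref{conn} shows that $I$ descends to a parallel complex structure on $\Sigma$.

If $\hol=\su_c(2)$, this applies to every complex structure in $\Lambda^2_-$. So $N=0$ and $\Lambda^2_-\Sigma$ is flat. Together with $W^+=0$ this shows that $\Sigma$ is flat, and $\delta s=0$. The horizontal part of \eqref{dstr} is $ds\wedge\omega_k=0$, so $s$ is constant. It is not zero, since otherwise $\nabla$ would be flat. Thus $\delta=0$ and, in a parallel frame of $\Sigma$,
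\[
d\eta_k=s\,\omega_k,\qquad \T=-s\,\varphi+5s\,\eta_{123}.
\]
These are the structure equations of the quaternionic Heisenberg group with its naturally reductive $\G_2$-structure, see \cite{AFS} and \cite{Fr}, Section 9.

\begin{thm}\label{Heis}
Let $M^7$ be any cocalibrated $\G_2$-manifold with $\hol=\su_c(2)$. Then its characteristic torsion is parallel. Up to scaling, $M^7$ is locally isomorphic to the quaternionic Heisenberg group. The isomorphism is global if $M^7$ is complete and simply connected.
\end{thm}

In general $\Sigma$ is a K\"ahler surface with anti-self-dual K\"ahler form $\omega_I$. For this orientation, $W^+=0$ says that the Bochner tensor vanishes. Such metrics were classified locally by Bryant \cite{Bry}. Their curvature $\Omega$ is of type $(1,1)$. So the condition $N_u\in\R I$ only concerns $\Omega^E$ or $d^\Sigma\tau$, and if it holds, the connection \eqref{conn} preserves $I$.

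\begin{thm}\label{Bochner}
Any cocalibrated $\G_2$-manifold with $\hol=\R^1\oplus\su_c(2)$ is locally a space of type I or II with the following properties:
\begin{enumerate}
\item $\Sigma$ is a Bochner-flat K\"ahler surface, oriented so that $\omega_I$ is anti-self-dual.
\item The anti-self-dual part of $\Omega^E$, respectively of $d^\Sigma\tau$, is the product of $\omega_I$ with a section of $E$, respectively of $\Lambda^2_+$.
\end{enumerate}
Conversely, every such space is cocalibrated and has $\hol\subset\R^1\oplus\su_c(2)$.
\end{thm}

\begin{exa}\label{exu2c}
Take type I over $\mathbb{CP}^2$ with the reversed orientation, with $E=\R\oplus\mathcal O(1)$ and $2s\ne\delta$. By \eqref{rVV} the holonomy algebra projects onto $\su_c(2)$, so its derived algebra is $\su_c(2)$. Since $N=\Omega^E/\delta\neq0$, the torsion of this compact manifold is not parallel. Theorem \ref{Heis} then shows that $\hol=\R^1\oplus\su_c(2)$.
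\end{exa}

\section{$\G_2$-manifolds with $\hol\subset\su(3)$}

For the remaining four algebras we use the familiar construction of connections with skew-symmetric torsion on principal bundles, compare \cite{GGP} and \cite{Fr}, Section 5. Let $X^6$ carry an $\SU(3)$-structure $(\omega,\psi)$ preserved by a connection $\nabla^X$ with skew-symmetric torsion $\T^X$, and assume that $\T^X\wedge\omega=\T^X\wedge\psi=0$. Let $M^7\to X^6$ be a principal bundle with one-dimensional fibre and connection form $\eta$, such that $F=d\eta$ is a primitive $(1,1)$-form. Put $\varphi=\psi+\omega\wedge\eta$.

We declare $\eta$ to be parallel and set $\nabla=\nabla^X+\eta\otimes F$ on $\ker\eta$. This connection preserves $\varphi$ and has holonomy in $\su(3)$. Its torsion and horizontal curvature are
\begin{equation}\label{circle}
\T=\T^X+\eta\wedge F,\qquad R|_{\ker\eta}=R^X+F\otimes F .
\end{equation}
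Since $\T\wedge\varphi=0$, the structure is cocalibrated. It is complete if $X^6$ is. If $\T$ is parallel, then $F$ is invariant under the holonomy.

\begin{exa}\label{excy}
Let $X^6$ be Ricci-flat K\"ahler with $\T^X=0$. We take either a projective threefold with holonomy $\SU(3)$, or the product of a projective $K3$-surface with a flat torus $T^2$. Assume that the K\"ahler classes are integral and that the threefold, or the $K3$-surface, has Picard number at least two. Then it carries a non-zero, harmonic, primitive, integral $(1,1)$-form $\beta$. Consider the compact circle bundles, with connection form rescaled by $\epsilon>0$, given by
\[
\begin{array}{c|c|c}
X^6&F&\hol\\ \hline
\text{threefold}&\epsilon\beta&\su(3)\\
K3\times T^2&\epsilon\beta&\su(2)\\
K3\times T^2&\epsilon(\beta+\omega_{K3}-2\omega_{T^2})&\un(2)
\end{array}
\]
The holonomy is contained in the stated algebra by construction. By the Ambrose--Singer theorem, the holonomy algebra of $X^6$ is spanned by finitely many values of $R^X$, transported along paths. Lift these paths horizontally. By \eqref{circle} the corresponding values of $R$ remain independent for small $\epsilon$. In the last case the curvature in the directions of $T^2$ is a non-zero multiple of $F$. It spans a line which is independent of $\epsilon$ and not contained in $\su(2)$. So for small $\epsilon$ the holonomy is as stated. The torsion is not parallel, because $\beta$ is not invariant.
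\end{exa}

\begin{exa}\label{exso3}
On $X^6=\R^6$ take the unitary coframe $\alpha_k+i\beta_k$ given by
\[
\alpha_1=dx_1,\quad \alpha_2=dx_2,\quad \alpha_3=dx_3+x_1dx_2+y_1dy_2,\quad \beta_k=dy_k .
\]
The metric is left invariant on a nilpotent group, hence complete. The forms $\tau_k=\alpha_i\wedge\alpha_j+\beta_i\wedge\beta_j$ span $\so(3)\subset\su(3)$, and $d\alpha_3=\tau_3$. The connection with connection form $\alpha_3\otimes\tau_3$ has $\T^X=\alpha_3\wedge\tau_3$ and $R^X=\tau_3\otimes\tau_3$, and $\T^X\wedge\omega=\T^X\wedge\psi=0$. On $M^7=\R^7$ put
\[
\eta=dz+x_2\alpha_3+y_2\beta_3,\qquad F=\tau_1+x_2\tau_3 .
\]
The connection form of $\nabla$ takes values in $\so(3)$. By \eqref{circle} the curvature at $x_2=0$ takes the values $\tau_1$ and $\tau_3$. Thus $\hol=\so(3)$. The torsion is not parallel, since its length is not constant.
\end{exa}

Theorems \ref{Berger} and \ref{Heis}, combined with Examples \ref{exso4}, \ref{exu2c}, \ref{excy}, \ref{exso3} and their universal coverings, give the following result.

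\begin{thm}\label{Main}
For a non-abelian proper subalgebra $\mathfrak h\subset\g_2$ the following conditions are equivalent:
\begin{enumerate}
\item Every cocalibrated $\G_2$-manifold with $\hol=\mathfrak h$ has parallel characteristic torsion.
\item Every complete, simply connected, cocalibrated $\G_2$-manifold with $\hol=\mathfrak h$ has parallel characteristic torsion.
\item $\mathfrak h$ is conjugate to $\so_{ir}(3)$ or to $\su_c(2)$.
\end{enumerate}
For $\su(3)$, $\un(2)$, $\su(2)$, $\R^1\oplus\su_c(2)$ and $\su(2)\oplus\su_c(2)$ there are compact examples with non-parallel torsion.
\end{thm}

We do not know whether there is also a compact example for $\so(3)$.

\end{document}
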